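\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{\bf A Short Proof of the Restricted Isometry Property\\
of Subsampled Fourier Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em restricted isometry property} of order $k$ with constant $\eps$ asks
that a matrix change the squared length of each $k$-sparse vector by at most an
$\eps$ fraction. Haviv and Regev (SODA, 2016) showed that
$O(\log^2(1/\eps) \cdot \eps^{-2} \cdot k \cdot \log^2(k/\eps) \cdot \log N)$
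random rows of an $N \times N$ Fourier matrix, suitably scaled, have this
property with high probability. We give a short, self-contained proof of their
theorem, which also saves the factor $\log^2(1/\eps)$. It consists of one union
bound and a second moment calculation for a single real random variable.
\end{abstract}

\section{Introduction}

Call a vector {\em $k$-sparse} if its support has size at most $k$. Following
Cand\`es and Tao~\cite{CT05}, we say that $A \in \C^{q \times N}$ has the
{\em restricted isometry property} of order $k$ with constant $\eps$ when
\[
\big| \|Ax\|_2^2 - \|x\|_2^2 \big| \le \eps \cdot \|x\|_2^2
\qquad \text{for all $k$-sparse $x \in \C^N$.}
\]
Such matrices allow a sparse vector $x$ to be recovered efficiently from the
$q$ measurements $Ax$~\cite{Candes08}, and they are also used in dimension
reduction~\cite{KW11} and in coding theory~\cite{CGV13}. Of particular interest
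are those formed by random rows of a Fourier matrix, or of any unitary matrix
with entries of size $O(1/\sqrt{N})$. The question is how many rows are needed.

For fixed $\eps$, Cand\`es and Tao~\cite{CT06} showed that
$O(k \cdot \log^6 N)$ rows are enough. Using Gaussian processes, Rudelson and
Vershynin~\cite{RV08} lowered this to
$O(k \cdot \log^2 k \cdot \log(k \log N) \cdot \log N)$, and Cheraghchi,
Guruswami, and Velingker~\cite{CGV13} to $O(k \cdot \log^3 k \cdot \log N)$.
A more direct approach gave Bourgain's bound of
$O(k \cdot \log k \cdot \log^2 N)$~\cite{Bourgain14}, and then the bound of
$O(k \cdot \log^2 k \cdot \log N)$ due to Haviv and Regev~\cite{HR}, which is
our subject. Later developments are discussed in Section~\ref{sec:related}.

\subsection{Our Contribution}

We give a simpler proof of the theorem of Haviv and Regev, in the following
form.

\begin{theorem}[Simplified]\label{thm:intro}
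Suppose that $M \in \C^{N \times N}$ is unitary, with all entries of size
$O(1/\sqrt{N})$, and let $0 < \eps \le 1/2$. Form $A$ from $q$ independent,
uniformly random rows of $\sqrt{N/q} \cdot M$. Then
$q = O(\eps^{-2} \cdot k \cdot \log^2(k/\eps) \cdot \log N)$ rows suffice for
$A$ to have the restricted isometry property of order $k$ with constant $\eps$,
except with probability $2^{-\Omega(\log N \cdot \log^2(k/\eps))}$.
\end{theorem}

Nothing is lost in the parameters. Our Theorem~\ref{thm:main} implies the
uniform estimates of~\cite[Theorems~3.1 and~4.1]{HR}, which hold for all
matrices and all vectors. Our Theorem~\ref{thm:rip} implies the restricted
isometry results of~\cite[Theorems~1.1, 3.7, and~4.5]{HR}, including their
dependence on $\eps$ and their failure probabilities. We also save a factor of
$\log^2(1/\eps)$, although this saving was already known~\cite{BDJR}.

The proof in~\cite{HR} approximates $Mx$ by averages of randomly chosen columns
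of $M$, and fixes one successful choice for each level of accuracy. It must then
set aside the coordinates on which some approximation fails, partition the
coordinates by magnitude, and, to get the stated dependence on $\eps$, run a
separate truncated telescoping sum on each part. We use the same random columns
but never fix them. Instead, we take the expectation over the columns of an
inequality that holds for every choice of them. By linearity of expectation, each
coordinate can then be treated on its own, and what remains is an elementary
fact about estimating the square of a mean (Lemma~\ref{lem:scalar}). There are
no exceptional coordinates and no partition, and a single telescoping sum gives
the factor $\eps^{-2}$ directly.

\subsection{Related Literature}\label{sec:related}

Two later works reach or surpass the bound of~\cite{HR}. Brugiapaglia, Dirksen,
Jung, and Rauhut~\cite{BDJR} recast the methods of~\cite{Bourgain14,HR} as a
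generic chaining bound for a Bernoulli process, based on weak covering numbers.
They obtain the parameters of Theorem~\ref{thm:intro}, and also treat bounded
Riesz systems. Burstein, Iosevich, and Krause~\cite{BIK} recently showed, for
unitary matrices whose entries all have the same absolute value, that
$O(\eps^{-5} \cdot k \cdot \log(2k/\eps) \cdot \log(2eN/k))$ distinct random
rows suffice with polynomially small failure probability. They remark that more
work reduces $\eps^{-5}$ to $\eps^{-2}\log(2/\eps)$. For fixed $\eps$, their
bound saves a logarithm over~\cite{HR} and matches the lower bound
of~\cite{BLLMR} for Hadamard matrices in the range where it applies. We do not
recover this improvement. Their proof runs an exponential weights predictor
through a sequence of amplitude levels, bounds its mistakes by a relative
entropy potential, and counts the possible records of mistakes on the symmetric
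difference of two independent samples. Our proof needs no symmetrization, no
covering estimate, and no iterative construction.

The ingredients that we combine have clear precedents. Approximation by random
columns is Maurey's empirical method~\cite{Pisier81}. The doubling sample sizes
and the telescoping of squared averages are taken from~\cite[Section~4]{HR},
the argument closest to ours. Averaging over Maurey's sample after a union bound
is the device behind the margin bound of Schapire, Freund, Bartlett, and
Lee~\cite{SFBL98}, and averaged forms of chaining appear in~\cite{AB07,ZTL22}.
Our estimator uses the hard thresholding of Donoho and Johnstone~\cite{DJ94}
(see~\cite{CCT17} for quadratic functionals), and its increments are weighed
against their cost as in multilevel Monte Carlo~\cite{Giles08}. The
concentration inequality in Lemma~\ref{lem:conc} is a variant of those of Bercu
and Touati~\cite{BT08} and Delyon~\cite{Delyon09}. Everything we use is proved
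below.

\subsection{Proof Overview}

After scaling, the real and imaginary parts of $Mx$ lie in the convex hull of a
set $V \subseteq [-1,1]^N$ of at most $4N$ vectors. We need to show that a random
multiset $Q$ of $q$ coordinates estimates the average of $f^2$ for all $f$ in
this hull at once, with relative error $\eps$ and additive error
$\eta \approx \eps/k$. Put $t \approx \log_2(1/\eta)$.

Given $f$, draw independent elements of $V$ with mean $f$. For $0 \le i \le t$,
estimate $f^2$ by squaring the average of the first $O(t \cdot 2^i)$ of them and
replacing all entries of size at most $2^{-i}$ by zero. Let $\Delta^{(i)}$ be the
difference between the estimates at levels $i$ and $i-1$. We show that at every
coordinate $j$, up to additive errors of $O(\eta)$,
\[
\sum_i \E\big[\Delta^{(i)}_j\big] = f_j^2
\qquad \text{and} \qquad
\sum_i 2^i \cdot \E\big[(\Delta^{(i)}_j)^2\big] = O(f_j^2).
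\]
The threshold is there for the second statement: without it, sampling noise
would contribute far more than $\eta$ even when $f_j = 0$.

The vector $\Delta^{(i)}$ belongs to a set of size $N^{O(t \cdot 2^i)}$ that does
not depend on $f$. By a union bound, $Q$ estimates the average of each vector in
this set with an error of about $\eps \cdot 2^i$ times its mean square, plus
$t \log N/(\eps q)$. Now sum over $i$ and take expectations. The first terms add
up to $O(\eps)$ times the average of $f^2$. The second terms add up to
$t^2 \log N/(\eps q)$, and requiring this to be $O(\eta)$ gives the bound on $q$.

\section{Preliminaries}

\paragraph{Notation.}
For $b \ge 0$, we write $a \approx_{\eps,\alpha} b$ if
$|a-b| \le \eps b + \alpha$. Given $v \in \R^N$ and a multiset $S$ of elements of
$[N] = \{1,\ldots,N\}$, we let $\E_S[v] = \frac{1}{|S|}\sum_{j \in S} v_j$.
Squares, absolute values, and real and imaginary parts of vectors are taken
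coordinate-wise. The columns of a matrix $M$ are $M^{(1)},\ldots,M^{(N)}$, and
$\|M\|_\infty$ is the largest absolute value of an entry.

\paragraph{Concentration Bounds.}
We use a Chernoff-type bound whose error is governed by second moments, so that
the range of the variables plays no role.

\begin{lemma}\label{lem:conc}
Let $X_1,\ldots,X_n$ be independent copies of a real random variable $X$ with
$\E[X^2] < \infty$, and write $\overline{X} = \frac1n \sum_s X_s$ and
$\overline{X^2} = \frac1n \sum_s X_s^2$. For all $\lambda,\alpha > 0$, except
with probability at most $2e^{-n\lambda\alpha}$,
\[
\big| \overline{X} - \E[X] \big|
\le \frac{\lambda}{2} \cdot \big( \overline{X^2} + \E[X^2] \big) + \alpha .
\]
\end{lemma}

\begin{proof}
Every real $z$ satisfies $e^{z - z^2/2} \le 1 + z + z^2/2$. Indeed,
$\ln(1+z+z^2/2) - z + z^2/2$ vanishes at $0$, and its derivative
$z(2+z+z^2)/(2+2z+z^2)$ has the sign of $z$. Hence
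\[
\E\big[ e^{\lambda X - \lambda^2 X^2/2} \big]
\le 1 + \lambda \E[X] + \lambda^2 \E[X^2]/2
\le e^{\lambda \E[X] + \lambda^2 \E[X^2]/2}.
\]
By independence,
$W = \overline{X} - \E[X] - \frac{\lambda}{2}(\overline{X^2} + \E[X^2])$
satisfies $\E[e^{n \lambda W}] \le 1$, and Markov's inequality gives
$\Pr[W > \alpha] \le e^{-n\lambda\alpha}$. The same argument applies to $-X$.
\end{proof}

The choice $\lambda = \alpha = \beta/2$ gives a form of Hoeffding's inequality.

\begin{corollary}\label{cor:hoeffding}
If in addition $|X| \le 1$, then
$\Pr\big[ |\overline{X} - \E[X]| > \beta \big] \le 2e^{-n\beta^2/4}$ for all
$\beta > 0$.
\end{corollary}

\section{The Analysis}

The restricted isometry property will follow from the next theorem, which
assumes neither unitarity nor sparsity.

\begin{theorem}\label{thm:main}
There are universal constants $C,c > 0$ with the following property. Let
$N \ge 2$, $M \in \C^{N \times N}$, and $0 < \eps,\eta \le 1/2$, and let the
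multiset $Q$ consist of
$q \ge C \cdot \eps^{-1}\eta^{-1} \log N \cdot \log^2(1/\eta)$ independent
uniform draws from $[N]$. Then, except with probability at most
$e^{-c \eps \eta q}$, all $x \in \C^N$ satisfy
\begin{equation}\label{eq:main}
\E_Q\big[ |Mx|^2 \big]
\approx_{\eps,\ \eta \cdot \|x\|_1^2 \cdot \|M\|_\infty^2}
\E_{[N]}\big[ |Mx|^2 \big].
\end{equation}
\end{theorem}

By homogeneity we may take $\|M\|_\infty = 1$. Set
$t = \lceil \log_2(1/\eta) \rceil$, so that $2^{-t} \le \eta$, and assume that
\begin{equation}\label{eq:params}
\eps \le 1/36
\qquad \text{and} \qquad
\eps \eta q \ge 33 \cdot t^2 \cdot \ln(4N).
\end{equation}
Under these assumptions we prove~\eqref{eq:main} with $72\eps$ and $40\eta$ in
place of $\eps$ and $\eta$. Applying this to $\eps/72$ and $\eta/40$ gives the
theorem.

\paragraph{The Estimators.}
For $0 \le i \le t$, let $n_i = 32 t \cdot 2^i$. Given numbers
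$X_1,\ldots,X_{n_t} \in [-1,1]$, define
\begin{equation}\label{eq:est}
Y_i = \frac{1}{n_i} \sum_{s=1}^{n_i} X_s,
\qquad
H_i = \begin{cases}
Y_i^2 & \text{if } Y_i^2 > 2^{-i},\\
0 & \text{otherwise,}
\end{cases}
\qquad
D_i = H_i - H_{i-1} \quad (i \ge 1).
\end{equation}
Since $Y_0^2 \le 1$, we have $H_0 = 0$, and so $D_1 + \cdots + D_t = H_t$.

\paragraph{The Vector Sets $\calD_i$.}
Let
\[
V = \big\{ \pm \Real M^{(\ell)},\ \pm \Imag M^{(\ell)} : \ell \in [N] \big\}
\subseteq [-1,1]^N .
\]
A sequence $F$ of $n_t$ vectors from $V$ defines vectors
$\Delta^{(1)},\ldots,\Delta^{(t)} \in \R^N$, where $\Delta^{(i)}_j$ is the value
of $D_i$ on the $j$th coordinates of the vectors in $F$. Let $\calD_i$ consist of
the vectors $\Delta^{(i)}$ that arise as $F$ ranges over $V^{n_t}$. Only the
first $n_i$ members of $F$ affect $\Delta^{(i)}$, so
$|\calD_i| \le (4N)^{n_i}$.

\begin{lemma}\label{lem:union}
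Except with probability at most $e^{-\eps\eta q}$ over $Q$, all $1 \le i \le t$
and $\Delta \in \calD_i$ satisfy
\begin{equation}\label{eq:good}
\big| \E_Q[\Delta] - \E_{[N]}[\Delta] \big|
\le \frac{\eps}{2} \cdot 2^i \cdot \big( \E_Q[\Delta^2] + \E_{[N]}[\Delta^2] \big)
+ \eta \cdot \big( 1/t + 2^{-i} \big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and $\Delta$, and apply Lemma~\ref{lem:conc} to a uniformly random
coordinate of $\Delta$, with $n = q$, $\lambda = \eps \cdot 2^i$, and
$\alpha = \eta \cdot (1/t + 2^{-i})$. By~\eqref{eq:params}, the probability
that~\eqref{eq:good} fails is at most
\[
2e^{-\eps\eta q \cdot (2^i/t + 1)}
\le 2 \cdot (4N)^{-33 t \cdot 2^i} \cdot e^{-\eps\eta q}.
\]
A union bound finishes the proof, because
$|\calD_i| \le (4N)^{32 t \cdot 2^i}$ and
$\sum_{i \ge 1} 2 \cdot (4N)^{-t \cdot 2^i} \le 1$.
\end{proof}

\paragraph{Estimating the Square of a Mean.}

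\begin{lemma}\label{lem:scalar}
Let $X_1,\ldots,X_{n_t}$ be independent copies of a random variable with values
in $[-1,1]$ and mean $\mu$. Then the variables defined in~\eqref{eq:est} satisfy
\begin{enumerate}
\item\label{itm:bias}
$\big| \sum_{i=1}^t \E[D_i] - \mu^2 \big| \le \eta$, and
\item\label{itm:var}
$\sum_{i=1}^t 2^i \cdot \E[D_i^2] \le 36 \cdot (\mu^2 + \eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The average $Y_i$ has mean $\mu$ and variance at most $1/n_i$. In particular,
$\mu^2 \le \E[Y_t^2] \le \mu^2 + 2^{-t}$. Together with
$Y_t^2 - 2^{-t} \le H_t \le Y_t^2$, this gives Item~\ref{itm:bias}.

For Item~\ref{itm:var}, fix $0 \le i \le t$. By Corollary~\ref{cor:hoeffding},
the inequality $|Y_i - \mu| \le \frac12 \cdot 2^{-i/2}$ fails with probability at
most $2e^{-2t} \le 2 \cdot 4^{-t}$. When it fails, we use the trivial bound
$|H_i - \mu^2| \le 1$. When it holds, there are two possibilities.
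\begin{itemize}
\item If $|Y_i| > 2^{-i/2}$, then $|Y_i| \le 2|\mu|$, so
$|H_i - \mu^2| = |Y_i + \mu| \cdot |Y_i - \mu| \le 3|\mu| \cdot |Y_i - \mu|$.
\item If $|Y_i| \le 2^{-i/2}$, then $|\mu| \le \frac32 \cdot 2^{-i/2}$ and
$|H_i - \mu^2| = \mu^2$.
\end{itemize}
Therefore
\[
\E\big[ (H_i - \mu^2)^2 \big]
\le \frac{9\mu^2}{32 t \cdot 2^i}
+ \mu^4 \cdot \mathbf{1}_{2^i \mu^2 \le 9/4}
+ 2 \cdot 4^{-t}.
\]
Multiply by $2^i$ and sum over $0 \le i \le t$. The first terms contribute at
most $\mu^2$. The nonzero second terms double at each step and never exceed
$\frac94 \mu^2$, so they contribute at most $\frac92 \mu^2$. The third terms
contribute at most $4 \cdot 2^{-t} \le 4\eta$. As
$D_i^2 \le 2(H_i - \mu^2)^2 + 2(H_{i-1} - \mu^2)^2$, we conclude that
\[
\sum_{i=1}^t 2^i \cdot \E[D_i^2]
\le 6 \sum_{i=0}^t 2^i \cdot \E\big[ (H_i - \mu^2)^2 \big]
\le 36 \cdot (\mu^2 + \eta). \qedhere
\]
\end{proof}

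The theorem now follows by averaging~\eqref{eq:good}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any $Q$ for which the conclusion of Lemma~\ref{lem:union} holds. Let $f$ be
any vector in the convex hull of $V$, and write $a = \E_Q[f^2]$ and
$b = \E_{[N]}[f^2]$. Draw the members of $F$ independently from a distribution on
$V$ with mean $f$. For each $j$, their $j$th coordinates satisfy the hypothesis of
Lemma~\ref{lem:scalar} with $\mu = f_j$. Hence the vectors
\[
h = \sum_{i=1}^t \E_F\big[ \Delta^{(i)} \big]
\qquad \text{and} \qquad
w = \sum_{i=1}^t 2^i \cdot \E_F\big[ (\Delta^{(i)})^2 \big],
\]
where $\E_F$ denotes expectation over the choice of $F$, satisfy
$|h - f^2| \le \eta$ and $w \le 36 \cdot (f^2 + \eta)$ in every coordinate.

Inequality~\eqref{eq:good} holds for $\Delta^{(i)}$ whatever the outcome of $F$.
Summing it over $i$, taking the expectation over $F$, and using the triangle
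inequality, we get
\[
\big| \E_Q[h] - \E_{[N]}[h] \big|
\le \frac{\eps}{2} \cdot \big( \E_Q[w] + \E_{[N]}[w] \big) + 2\eta .
\]
Substituting the bounds on $h$ and $w$, and then using $a + b \le 2b + |a-b|$ and
$\eps \le 1/36$, gives
\[
|a - b| \le 18\eps \cdot (a + b + 2\eta) + 4\eta
\le 36 \eps b + \tfrac12 |a-b| + 5\eta .
\]
Thus every $f$ in the convex hull of $V$ satisfies
\begin{equation}\label{eq:real}
\E_Q[f^2] \approx_{72\eps,\, 10\eta} \E_{[N]}[f^2].
\end{equation}

Finally, let $x \in \C^N$ be nonzero, and scale it so that $\|x\|_1^2 = 1/2$. Each
of $\Real(Mx)$ and $\Imag(Mx)$ is a real linear combination of the vectors
$\Real M^{(\ell)}$ and $\Imag M^{(\ell)}$, with coefficients whose absolute values
sum to $\sum_\ell (|\Real x_\ell| + |\Imag x_\ell|) \le \sqrt2 \cdot \|x\|_1 = 1$.
Since $V = -V$, both vectors lie in the convex hull of $V$. Adding the two
instances of~\eqref{eq:real} yields
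\[
\E_Q\big[ |Mx|^2 \big] \approx_{72\eps,\, 20\eta} \E_{[N]}\big[ |Mx|^2 \big].
\]
Since $20\eta = 40\eta \cdot \|x\|_1^2$, this is the required estimate.
\end{proof}

\subsection{The Restricted Isometry Property}

It remains to specialize to unitary matrices and sparse vectors, which is done
as in~\cite{HR}. Theorem~\ref{thm:intro} is the case $K = O(1)$ of the following
statement.

\begin{theorem}\label{thm:rip}
There are universal constants $C',c' > 0$ with the following property. Let
$N \ge 2$, $k \ge 1$, $K \ge 1$, and $0 < \eps \le 1/2$, and let
$M \in \C^{N \times N}$ be unitary with $\|M\|_\infty \le K/\sqrt{N}$. Form $A$
from
\[
q \ge C' \cdot \eps^{-2} \cdot K^2 k \cdot \log^2(Kk/\eps) \cdot \log N
\]
independent, uniformly random rows of $\sqrt{N/q} \cdot M$. Then, except with
probability at most $e^{-c' \eps^2 q/(K^2 k)}$, the matrix $A$ has the restricted
isometry property of order $k$ with constant $\eps$.
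\end{theorem}

\begin{proof}
If $Q$ is the multiset of indices of the chosen rows, then
$\|Ax\|_2^2 = N \cdot \E_Q[|Mx|^2]$, while unitarity gives
$\|x\|_2^2 = N \cdot \E_{[N]}[|Mx|^2]$. Apply Theorem~\ref{thm:main} with $\eps/2$
and $\eta = \eps/(2K^2 k)$. Outside an event of the stated probability, every
$x \in \C^N$ satisfies
\[
\big| \|Ax\|_2^2 - \|x\|_2^2 \big|
\le \frac{\eps}{2} \cdot \|x\|_2^2 + \frac{\eps}{2k} \cdot \|x\|_1^2 .
\]
When $x$ is $k$-sparse, the Cauchy--Schwarz inequality gives
$\|x\|_1^2 \le k \cdot \|x\|_2^2$, so the right-hand side is at most
$\eps \cdot \|x\|_2^2$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB07}
J.-Y. Audibert and O.~Bousquet.
Combining PAC-Bayesian and generic chaining bounds.
{\em J. Mach. Learn. Res.}, 8, 2007.

\bibitem{BT08}
B.~Bercu and A.~Touati.
Exponential inequalities for self-normalized martingales with applications.
{\em Ann. Appl. Probab.}, 18(5), 2008.

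\bibitem{BLLMR}
J.~B{\l}asiok, P.~Lopatto, K.~Luh, J.~Marcinek, and S.~Rao.
An improved lower bound for sparse reconstruction from subsampled Hadamard
matrices. In {\em FOCS}, 2019.

\bibitem{Bourgain14}
J.~Bourgain.
An improved estimate in the restricted isometry problem.
In {\em Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116.
Springer, 2014.

\bibitem{BDJR}
S.~Brugiapaglia, S.~Dirksen, H.~C. Jung, and H.~Rauhut.
Sparse recovery in bounded Riesz systems with applications to numerical methods
for PDEs. {\em Appl. Comput. Harmon. Anal.}, 53, 2021. arXiv:2005.06994.

\bibitem{BIK}
W.~Burstein, A.~Iosevich, and B.~Krause.
Fourier ratio and restricted isometry via entropic descent.
arXiv:2609.22568, 2026.

\bibitem{Candes08}
E.~J. Cand\`es.
The restricted isometry property and its implications for compressed sensing.
{\em C. R. Math. Acad. Sci. Paris}, 346, 2008.

\bibitem{CT05}
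E.~J. Cand\`es and T.~Tao.
Decoding by linear programming.
{\em IEEE Trans. Inform. Theory}, 51(12), 2005.

\bibitem{CT06}
E.~J. Cand\`es and T.~Tao.
Near-optimal signal recovery from random projections: Universal encoding
strategies? {\em IEEE Trans. Inform. Theory}, 52(12), 2006.

\bibitem{CGV13}
M.~Cheraghchi, V.~Guruswami, and A.~Velingker.
Restricted isometry of Fourier matrices and list decodability of random linear
codes. {\em SIAM J. Comput.}, 42(5), 2013.

\bibitem{CCT17}
O.~Collier, L.~Comminges, and A.~B. Tsybakov.
Minimax estimation of linear and quadratic functionals on sparsity classes.
{\em Ann. Statist.}, 45(3), 2017.

\bibitem{Delyon09}
B.~Delyon.
Exponential inequalities for sums of weakly dependent variables.
{\em Electron. J. Probab.}, 14, 2009.

\bibitem{DJ94}
D.~L. Donoho and I.~M. Johnstone.
Ideal spatial adaptation by wavelet shrinkage.
{\em Biometrika}, 81(3), 1994.

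\bibitem{Giles08}
M.~B. Giles.
Multilevel Monte Carlo path simulation.
{\em Oper. Res.}, 56(3), 2008.

\bibitem{HR}
I.~Haviv and O.~Regev.
The restricted isometry property of subsampled Fourier matrices.
In {\em SODA}, 2016. Numbering follows arXiv:1507.01768.

\bibitem{KW11}
F.~Krahmer and R.~Ward.
New and improved Johnson--Lindenstrauss embeddings via the restricted isometry
property. {\em SIAM J. Math. Anal.}, 43(3), 2011.

\bibitem{Pisier81}
G.~Pisier.
Remarques sur un r\'esultat non publi\'e de B.~Maurey.
In {\em S\'eminaire d'Analyse Fonctionnelle 1980--1981}. \'Ecole Polytechnique,
1981.

\bibitem{RV08}
M.~Rudelson and R.~Vershynin.
On sparse reconstruction from Fourier and Gaussian measurements.
{\em Comm. Pure Appl. Math.}, 61(8), 2008.

\bibitem{SFBL98}
R.~E. Schapire, Y.~Freund, P.~Bartlett, and W.~S. Lee.
Boosting the margin: A new explanation for the effectiveness of voting methods.
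{\em Ann. Statist.}, 26(5), 1998.

\bibitem{ZTL22}
R.~Zhou, C.~Tian, and T.~Liu.
Stochastic chaining and strengthened information-theoretic generalization
bounds. arXiv:2201.12192, 2022.

\end{thebibliography}

\end{document}
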